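\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf A short proof of the global heat kernel estimates for symmetric jump processes in exterior $C^{1,\eta}$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of K.-Y. Kim's large time Dirichlet heat kernel estimates in exterior $C^{1,\eta}$ open sets, for symmetric Markov processes whose stable-like jumping kernel is damped at rate $\exp(-c|x-y|^\beta)$, $\beta\in[0,\infty]$. The lower bound comes from one inequality,
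$$p(t,x,y)\le p_D(t,x,y)+C\,p_D(t+t_0,x,y),$$
valid for all $t>0$ and all $x,y$ outside a fixed ball. Its proof is the same for every $\beta$ and needs neither chaining nor a Harnack inequality. For $\beta\in(1,\infty)$ we also obtain matching bounds in disconnected sets. For $\beta=\infty$ one case of the original statement is false, and we give its correct form.
\end{abstract}

\section{Introduction}

This paper simplifies the proof of the two-sided heat kernel estimates in exterior $C^{1,\eta}$ open sets due to K.-Y. Kim \cite[Theorem 1.2]{K}. For diffusions, estimates in exterior sets were obtained in \cite{GS1,Z}. Stable processes were treated in \cite{BGR1,CT}, and relativistic stable processes in \cite{CKS}, whose method is extended in \cite{K}. The exterior estimates of \cite{BGR2} and the factorization theorems of \cite{CS} assume polynomial scaling conditions, which fail at large scales for exponentially damped or finite range jumps.

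We work in the setting of \cite{K}. Let $\alpha\in(0,2)$ and $\beta\in[0,\infty]$. Let $\psi$ be nondecreasing, with $\psi=1$ on $(0,1]$ and $L_1e^{\gamma_1r^\beta}\le\psi(r)\le L_2e^{\gamma_2r^\beta}$ for $r>1$. When $\beta=\infty$ this means $\psi=\infty$ on $(1,\infty)$. Let $\kappa$ be a symmetric measurable function on $\R^d\times\R^d$ such that $L_3^{-1}\le\kappa\le L_3$ and $|\kappa(x,y)-\kappa(x,x)|\le L_4|x-y|^\rho$ for $|x-y|<1$. Here $L_i,\gamma_i>0$ and $\rho>\alpha/2$. Put
$$j(r):=r^{-d-\alpha}\psi(r)^{-1},\qquad J(x,y):=\kappa(x,y)j(|x-y|).$$
Let $Y$ be the Hunt process associated with the regular Dirichlet form $\frac12\iint(u(x)-u(y))^2J(x,y)\,dx\,dy$. It is conservative and has a continuous symmetric transition density $p(t,x,y)$; see \cite{CKK,CK,KK}. If $S$ is a stopping time and $F\ge0$ is a Borel function with $F(s,z,z)=0$, the L\'evy system formula \cite[Appendix A]{CK} reads
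\begin{equation}\label{levy}
\E_x\sum_{s\le S}F(s,Y_{s-},Y_s)=\E_x\int_0^S\!\int_{\R^d}F(s,Y_s,z)J(Y_s,z)\,dz\,ds.
\end{equation}

For $a,t>0$ and $r\ge0$ define
$$
\Phi(t,r):=\frac{r^2}{t}\wedge
\begin{cases}
r^\beta,&\beta\in(0,1],\\
r\big(1+\log^+(r/t)\big)^{1-1/\beta},&\beta\in(1,\infty],
\end{cases}
$$
and
$$
\Psi_a(t,r):=
\begin{cases}
t^{-d/\alpha}\wedge tr^{-d-\alpha},&\beta=0,\\
t^{-d/2}e^{-a\Phi(t,r)},&\beta\in(0,\infty].
\end{cases}
$$
The function $\Psi^2_{a,T}$ of \cite{K} has $\log^+(Tr/t)$ in place of $\log^+(r/t)$. This changes $\Phi$ only by a bounded factor depending on $T$.

For an open set $D$ let $\tau_D:=\inf\{t\ge0:Y_t\notin D\}$. The process killed at $\tau_D$ has the transition density
\begin{equation}\label{hunt}
p_D(t,x,y)=p(t,x,y)-\E_x\big[p(t-\tau_D,Y_{\tau_D},y);\,\tau_D<t\big],
\end{equation}
which is continuous and symmetric on $D\times D$. We set $p_D=0$ off $D\times D$, so that \eqref{hunt} holds for all $x\in\R^d$ and $y\in D$. With $\delta_D(x):=\operatorname{dist}(x,D^c)$, write
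$$h_t(x):=\Big(1\wedge\frac{\delta_D(x)}{1\wedge t^{1/\alpha}}\Big)^{\alpha/2},\qquad h(x):=(1\wedge\delta_D(x))^{\alpha/2}.$$

We call $D$ a $C^{1,\eta}$ open set with characteristics $(r_0,\Lambda_0)$ if, for each $z\in\partial D$, there are orthonormal coordinates centered at $z$ in which $D\cap B(z,r_0)$ is the part of $B(z,r_0)$ above the graph of a function $\phi$ with $\phi(0)=0$, $\nabla\phi(0)=0$, $|\nabla\phi|\le\Lambda_0$ and $|\nabla\phi(v)-\nabla\phi(w)|\le\Lambda_0|v-w|^\eta$. For $d=1$ we mean a union of intervals whose lengths and mutual distances are at least $r_0$.

We use two published estimates, both of which are also inputs in \cite{K}. The first concerns the free process.

\begin{thm}[{\cite[Theorem 1.2]{CK}, \cite[Theorems 1.2 and 1.4]{CKK}}]\label{T:free}
For each $T>0$ there is $C\ge1$ such that, with $r=|x-y|$,
\begin{align}
C^{-1}\Psi_C(t,r)\le p(t,x,y)&\le C\Psi_{1/C}(t,r)&&\text{for }t\ge T,\label{free}\\
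p(t,x,y)&\le Cr^{-d-\alpha}&&\text{for }t\le T,\ r\ge1.\label{short}
\end{align}
\end{thm}

The second concerns bounded times or bounded sets.

\begin{thm}[{\cite[Theorem 1.2]{KK}}]\label{T:KK}
Let $\eta\in(\alpha/2,1]$ and let $D$ be a $C^{1,\eta}$ open set in each of whose components the path distance is comparable to the Euclidean distance. Let $0<T_1<T_2<\infty$ and $\ell>0$. There is $C\ge1$ such that the following hold for $x,y\in D$ and $r=|x-y|$.
\begin{enumerate}
\item[\rm(1)] $p_D(t,x,y)\le Ch(x)h(y)\Psi_{1/C}(t,r)$ for $t\in[T_1,T_2]$.
\item[\rm(2)] $p_D(t,x,y)\ge C^{-1}h(x)h(y)$ for $t\in[T_1,T_2]$ and $r\le\ell$, provided that $\beta<\infty$ or that $x,y$ lie in the same component.
\item[\rm(3)] If $\beta=0$, then $p_D(t,x,y)\asymp h_t(x)h_t(y)\Psi_1(t,r)$ for $t\le1$.
\item[\rm(4)] If $D$ is bounded and connected, with principal Dirichlet eigenvalue $\lambda^D>0$, then $p_D(t,x,y)\asymp e^{-t\lambda^D}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}$ for $t\ge T_1$.
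\end{enumerate}
Here $\asymp$ means equality up to a factor in $[C^{-1},C]$. The constant depends on $D$ only through $\eta,r_0,\Lambda_0$, the path distance constant and, in {\rm(4)}, the diameter.
\end{thm}

We have stated only the cases we need, and have written the short time bounds of these papers in terms of $\Psi_a$. This is possible because, for $t$ in a compact subset of $(0,\infty)$, both are of order one for bounded $r$, and both decay like $r^{-d-\alpha}$, $\exp(-cr^\beta)$ or $\exp(-cr(\log r)^{1-1/\beta})$ according as $\beta=0$, $\beta\in(0,1]$ or $\beta>1$.

From now on $D$ is a $C^{1,\eta}$ open set with characteristics $(r_0,\Lambda_0)$ and $D^c\subset B(0,R)$. Let $D_1,\dots,D_n$ be its bounded components and $D_0$ the rest of $D$, which is connected if $d\ge2$. We use the standard facts that $n$ is bounded and that each component is $C^{1,\eta}$, has the interior cone property and has path distance comparable to the Euclidean distance. The constants in these facts depend only on $d,\eta,r_0,\Lambda_0,R$, since a bounded number of balls and boundary charts cover $D\cap B(0,2R)$.

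If $\beta<\infty$, set $D_*:=D$. If $\beta=\infty$, jumps have length at most $1$, and some components may be cut off from $D_0$. In that case fix any $\theta\in[4/5,1)$ and call two components \emph{adjacent} if their distance is less than $\theta$. Let $D_*$ be the union of $D_0$ and all components joined to it by a sequence of adjacent components.

\begin{thm}\label{T:main}
Assume that $d>\alpha$ if $\beta=0$ and that $d>2$ if $\beta>0$. Let $\eta\in(\alpha/2,1]$ and $T>0$. There is $C\ge1$ such that the following hold for $t\ge T$, $x,y\in D$ and $r=|x-y|$.
\begin{enumerate}
\item[\rm(1)] $p_D(t,x,y)\le Ch_t(x)h_t(y)\Psi_{1/C}(t,r)$.
\item[\rm(2)] If $x,y\in D_*$, then $p_D(t,x,y)\ge C^{-1}h_t(x)h_t(y)\Psi_C(t,r)$.
\item[\rm(3)] If $x,y\in D_i$ with $i\ge1$, then $p_D(t,x,y)\ge C^{-1}e^{-t\lambda^{D_i}}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}$.
\item[\rm(4)] If $\beta\in(1,\infty)$ and $r\ge4/5$, then $p_D(t,x,y)\ge C^{-1}h(x)h(y)\,r^{-d-\alpha}e^{-C(r^\beta+t)}$.
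\end{enumerate}
The constant depends only on $d,\eta,r_0,\Lambda_0,R,T$, the constants in the assumptions on $J$ and, if $\beta=\infty$, on $\theta$. If $\beta=0$, then {\rm(1)} and {\rm(2)} hold for all $t>0$ with $C$ independent of $T$.
\end{thm}

Parts (1), (3) and (4) give parts (1), (3.b) and (4) of \cite[Theorem 1.2]{K}. Part (2), with $\theta=4/5$, gives parts (2) and (3.a) there, apart from the case discussed in the next remark. For $\beta\in(1,\infty)$ it is stronger than the original result, since it matches the upper bound on all of $D\times D$.

\begin{remark}
For $\beta=\infty$, \cite[Theorem 1.2(2)]{K} asserts the bound in (2) whenever $r<4/5$, even if $x,y\notin D_*$. This is false. Take $W=B(0,1)$ and $D=W\cup\{|z|>2-\eps\}$ with $0\le\eps\le1/2$. To pass from $W$ to $D_0$ before time $t$, the killed process needs a jump longer than $1-\eps$. By \eqref{levy} this has probability at most $C\eps t$. Hence, for $t\ge1$,
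$$p_D(t,0,0)=p_W(t,0,0)+\E_0\big[p_D(t-\tau_W,Y_{\tau_W},0);\,\tau_W<t\big]\le C\big(e^{-t\lambda^W}+\eps t\big).$$
Taking $\eps=0$ rules out a lower bound of order $t^{-d/2}$. Letting $\eps\downarrow0$ shows that the constant in (2) must depend on $\theta$.

The range of (2) cannot be enlarged. For a given $D$ and $\theta$ close to $1$, the bounded set $D\setminus D_*$ is at distance at least $1$ from $D_*$. The killed process started there is confined to a bounded set, so its density decays exponentially in $t$. The corollaries in \cite{K} concern connected sets and are not affected.
\end{remark}

The main work in \cite{K} is the lower bound. There the off-diagonal decay is derived anew for the killed process, using the parabolic Harnack inequality and three chaining arguments, and is then carried toward $D^c$ with hitting estimates. We transfer the decay directly from $p$. Cut a path at its first entrance into a large ball and at its last exit from that ball. The two outer pieces do not feel the killing, so they never have to be estimated. The middle piece has its endpoints in a fixed bounded set, so a near-diagonal estimate suffices for it. No result of \cite{K} is used.

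The decomposition itself is classical. It underlies the gluing technique of Grigor'yan and Saloff-Coste \cite[Section 3]{GS2}, and related comparisons of killed random walk kernels appear in \cite[Section 3]{DFSX}. What makes it work here is Lemma \ref{L:land}, which controls jumps landing deep inside the ball. The use of transience, and the device of spending a bounded time at each end to produce the boundary factors, follow \cite{CT,CKS,K}.

Section 2 proves the upper bound, Section 3 the comparison between $p$ and $p_D$, and Section 4 the lower bounds. The positive constants $a,c,C$ may change from line to line and have the dependence stated in Theorem \ref{T:main}. Kernels and functions of time are taken to be zero at times $t\le0$. We fix $t_0:=T/4$. Since $h\le h_t\le(1\wedge T)^{-1/2}h$ for $t\ge T$, we may work with $h$ in place of $h_t$. The last assertion of Theorem \ref{T:main} follows from the case $T=1$ and Theorem \ref{T:KK}(3).

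\section{Upper bound estimates}

The function $\Phi$ is nonincreasing in $t$ and nondecreasing in $r$. For $b\ge1$ we have $1+\log^+(b^2u)\le b^2(1+\log^+u)$, and therefore
\begin{equation}\label{scale}
\Phi(t/b,br)\le b^3\Phi(t,r).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T:main}(1)]
Let $s:=t-2t_0\in[t/2,t]$. By the semigroup property, Theorem \ref{T:KK}(1) and \eqref{free},
$$p_D(t,x,y)\le Ch(x)h(y)\iint\Psi_a(t_0,|x-z|)\,\Psi_a(s,|z-w|)\,\Psi_a(t_0,|w-y|)\,dz\,dw.$$
If $\beta=0$, each factor in the integral is comparable to the free kernel, so the integral is at most $Cp(t,x,y)\le C\Psi_a(t,r)$.

Let $\beta>0$. One of the three distances is at least $r/3$, so by \eqref{scale}
$$\Phi(t_0,|x-z|)+\Phi(s,|z-w|)+\Phi(t_0,|w-y|)\ge\Phi(t,r/3)\ge\Phi(t,r)/27.$$
Applying this to half of the exponent bounds the integral by
$$Ct^{-d/2}e^{-a\Phi(t,r)/54}\Big(\int_{\R^d}e^{-a\Phi(t_0,|z|)/2}\,dz\Big)^2.$$
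The last integral is finite because $\Phi(t_0,|z|)\ge|z|^{\beta\wedge1}$ for large $|z|$.
\end{proof}

\section{Interior lower bound estimates}

Let $\nu:=d/\alpha$ if $\beta=0$ and $\nu:=d/2$ otherwise. The assumption on $d$ says that $\nu>1$. Put
$$q:=p-p_D,\qquad g(t):=(1+t)^{-\nu}\1_{\{t>0\}}.$$
The kernel $q$ is symmetric and $0\le q\le p$. By Theorem \ref{T:free},
\begin{equation}\label{pg}
p(t,x,y)\le Cg(t)\qquad\text{if }t\ge1\text{ or }|x-y|\ge1.
\end{equation}
We first find a spherical shell on which $p_D$ obeys the opposite bound.

\begin{lemma}\label{L:shell}
There is a constant $M\ge R+2$ such that, with $A:=\{z:M-1\le|z|\le M\}$,
$$p_D(t,z,w)\ge c\,g(t-t_0)\qquad\text{for all }t>0\text{ and }z,w\in A.$$
\end{lemma}

\begin{proof}
Let $H(x):=\P_x(\tau_D<\infty)$ and $u(x):=\int_0^\infty\P_x(|Y_t|<R)\,dt$. By \eqref{free}, $u\ge c$ on $B(0,R)\supset D^c$. The strong Markov property at $\tau_D$ and Theorem \ref{T:free} give, for $|x|\ge R+1$,
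$$H(x)\le Cu(x)\le C(|x|-R)^{-d-\alpha}+C\int_1^\infty\Psi_a(t,|x|-R)\,dt.$$
Since $\Psi_a(t,\cdot)\le t^{-\nu}$, the right side tends to $0$ as $|x|\to\infty$, by dominated convergence.

We have $\int q(t,z,v)\,dv=\P_z(\tau_D\le t)\le H(z)$. So for $t\ge1$ the semigroup property gives
\begin{align*}
q(2t,z,w)&=\int q(t,z,v)p(t,v,w)\,dv+\int p_D(t,z,v)q(t,v,w)\,dv\\
&\le c_1t^{-\nu}\big(H(z)+H(w)\big).
\end{align*}
By \eqref{free}, $p(2t,z,w)\ge c_2t^{-\nu}$ whenever $t\ge1\vee|z-w|^2$. Choose $M\ge R+2$ so that $H(x)\le c_2/(4c_1)$ for $|x|\ge M-1$. Subtracting, we get $p_D(2t,z,w)\ge c_2t^{-\nu}/2$ for $z,w\in A$ and $t\ge4M^2$. Times in $[t_0,8M^2]$ are covered by Theorem \ref{T:KK}(2), because $A\subset D_0$ and $h=1$ on $A$. For $t\le t_0$ there is nothing to prove.
\end{proof}

Fix this $M$. The complement of $A$ consists of $B_0:=B(0,M-1)$, which contains $D^c$, and $U:=\{|x|>M\}$. Write $\tau:=\tau_U$. For $x\in U$ define a measure on $(0,\infty)$ by
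$$m_x(ds):=\P_x(\tau\in ds,\ Y_\tau\in A),$$
and write $(m_x*k)(t):=\int k(t-s)\,m_x(ds)$. We shall need no estimate of $m_x$. The next lemma shows that it controls the entrances into $B_0$ as well.

\begin{lemma}\label{L:land}
Let $x\in U$, and let $f(t,z)$ and $k(t)$ be nonnegative Borel functions that vanish for $t\le0$.
\begin{enumerate}
\item[\rm(1)] If $f(t,\cdot)\ge k(t)$ on $A$ for all $t$, then $\E_xf(t-\tau,Y_\tau)\ge(m_x*k)(t)$.
\item[\rm(2)] If $f(t,\cdot)\le k(t)$ on $A$ and $\int_{B_0}f(t,z)\,dz\le k(t)$ for all $t$, then $\E_xf(t-\tau,Y_\tau)\le C(m_x*k)(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1), and the bound in (2) on the event $\{Y_\tau\in A\}$, follow from the definition of $m_x$.

Let $v\in U$. The ball of radius $1/2$ centered at $(M-1/2)v/|v|$ lies in $A$. Its points are within distance $|v|-M+1$ of $v$, while all points of $B_0$ are farther away. As $j$ is nonincreasing,
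$$\sup_{z\in B_0}J(v,z)\le C\int_AJ(v,w)\,dw.$$
On $\{Y_\tau\in B_0\}$ the process jumps at time $\tau$. Two applications of \eqref{levy} now give
\begin{align*}
\E_x\big[f(t-\tau,Y_\tau);\,Y_\tau\in B_0\big]
&=\E_x\int_0^\tau\!\int_{B_0}f(t-s,z)J(Y_s,z)\,dz\,ds\\
&\le C\,\E_x\int_0^\tau k(t-s)\int_AJ(Y_s,w)\,dw\,ds\\
&\le C\,\E_x\big[k(t-\tau);\,Y_\tau\in A\big]=C(m_x*k)(t).\qedhere
\end{align*}
\end{proof}

We record two forms of the strong Markov property. For $x\in U$ and $t>0$,
\begin{align}
q(t,x,z)&=\E_x\,q(t-\tau,Y_\tau,z)&&\text{for all }z\in D\text{ and a.e. }z\in D^c,\label{smq}\\
p_D(t,x,z)&\ge\E_x\,p_D(t-\tau,Y_\tau,z)&&\text{for all }z\in D.\label{smp}
\end{align}
For $z\in D$, \eqref{smq} follows from \eqref{hunt}, since $\tau\le\tau_D$. On $D^c$ we have $q=p$, and both sides are densities of the law of $Y_t$ restricted to $D^c$. Indeed, $Y$ almost surely does not jump at time $t$, so $Y_t\in D^c$ forces $\tau<t$. The two sides of \eqref{smp} are densities of $Y_t$ on the events $\{t<\tau_D\}\supset\{\tau<t<\tau_D\}$. Thus \eqref{smp} holds for a.e.\ $z$, and then for all $z\in D$ by continuity and Fatou's lemma.

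\begin{prop}\label{P:comp}
For all $t>0$ and $x,y\in U$,
$$p(t,x,y)\le p_D(t,x,y)+C\,p_D(t+t_0,x,y).$$
\end{prop}

\begin{proof}
We show that
\begin{equation}\label{sandwich}
c\,q(t,x,y)\le(m_x*m_y*g)(t)\le C\,p_D(t+t_0,x,y).
\end{equation}
First, for every $z\in\R^d$ and $t>0$,
\begin{equation}\label{qg}
\sup_{w\in A}q(t,w,z)+\int_{B_0}q(t,w,z)\,dw\le Cg(t).
\end{equation}
For $t\ge1$ this follows from \eqref{pg}. For $t<1$ the integral is at most $1$. Also $\operatorname{dist}(A,D^c)\ge1$, so for $w\in A$, \eqref{hunt} and \eqref{pg} give $q(t,w,z)=\E_z\,p(t-\tau_D,Y_{\tau_D},w)\le C$.

By \eqref{qg}, Lemma \ref{L:land}(2) applies to $f=q(\cdot,\cdot,z)$ and $k=Cg$. Starting the process at $y$ and using \eqref{smq}, we obtain for each $t$
$$q(t,z,y)=q(t,y,z)\le C(m_y*g)(t)\qquad\text{for all }z\in A\text{ and a.e. }z\in B_0.$$
Hence Lemma \ref{L:land}(2) applies again, now to $f=q(\cdot,\cdot,y)$ and $k=Cm_y*g$. Starting the process at $x$ and using \eqref{smq} gives the first inequality in \eqref{sandwich}.

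In the same way, Lemma \ref{L:shell}, Lemma \ref{L:land}(1) and \eqref{smp} give
$$p_D(t,z,y)=p_D(t,y,z)\ge c\,(m_y*g)(t-t_0)\qquad\text{for }z\in A.$$
A second use of Lemma \ref{L:land}(1) and \eqref{smp} gives $p_D(t,x,y)\ge c\,(m_x*m_y*g)(t-t_0)$ for all $t>0$. This is the second inequality in \eqref{sandwich}.
\end{proof}

\section{Lower bound estimates}

It remains to move $x$ and $y$ into $U$ in a bounded time. The following lemma is already contained in Theorem \ref{T:KK}(2) unless $\beta=\infty$ and $D$ is disconnected. For that case we add the usual one-jump estimate (cf.\ \cite[Section 1]{BGR2}).

\begin{lemma}\label{L:local}
For $0<T_1<T_2<\infty$ and $\ell>0$ there is $c>0$, depending also on $T_1,T_2,\ell$, such that $p_D(t,x,y)\ge c\,h(x)h(y)$ whenever $t\in[T_1,T_2]$, $x\in D_*$, $y\in D_0$ and $|x-y|\le\ell$.
\end{lemma}

\begin{proof}
We may assume $\beta=\infty$. We use induction, for all $T_1,T_2,\ell$ at once, on the number $N\le n$ of adjacency steps from the component $V$ of $x$ to $D_0$. The case $N=0$ is Theorem \ref{T:KK}(2).

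Otherwise let $V'$ be adjacent to $V$ and one step closer to $D_0$. Since $\operatorname{dist}(V,V')<\theta<1$, the cone property provides balls $E\subset V$ and $E'\subset V'$ of radius $c$ such that $\delta_D\ge c$ on $E\cup E'$ and $|v-w|\le1$ on $E\times E'$. In particular $J\ge L_3^{-1}$ on $E\times E'$. Inequality \eqref{smp} holds with $V$ in place of $U$, by the same proof. Together with \eqref{levy} it gives
$$p_D(t,x,y)\ge\int_{t/3}^{2t/3}\!\int_E\int_{E'}p_V(s,x,v)\,J(v,w)\,p_D(t-s,w,y)\,dw\,dv\,ds.$$
Here $p_V(s,x,v)\ge c\,h(x)$ by Theorem \ref{T:KK}(2) for $V$, since $\delta_V=\delta_D$ on $V$. Also $p_D(t-s,w,y)\ge c\,h(y)$ by the induction hypothesis, since $|w-y|\le\ell+2R+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}(2)]
For $x\in D_*$ choose a unit vector $e$ with $x=|x|e$, and put $E_x:=B(x+(M+1)e,1)$. Then $E_x\subset U\cap B(x,M+2)$, and Lemma \ref{L:local} gives
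$$p_D(\sigma,x,\cdot)\ge c\,h(x)\1_{E_x}\qquad\text{for }\sigma\in[t_0,2t_0].$$
The same holds for $y$. Let $s:=t-3t_0\in[t/4,t]$ and $\ell:=2M+4$. Apply the semigroup property to $t=\sigma+(t-2\sigma)+\sigma$, once with $\sigma=3t_0/2$ and once with $\sigma=t_0$, and add the results. Proposition \ref{P:comp} and \eqref{free} then yield
\begin{align*}
p_D(t,x,y)&\ge c\,h(x)h(y)\int_{E_x}\int_{E_y}\big(p_D(s,z,w)+p_D(s+t_0,z,w)\big)\,dw\,dz\\
&\ge c\,h(x)h(y)\int_{E_x}\int_{E_y}p(s,z,w)\,dw\,dz\\
&\ge c\,h(x)h(y)\,\Psi_a(s,r+\ell).
\end{align*}
Finally, $\Psi_a(s,r+\ell)\ge c\,\Psi_{64a}(t,r)$. For $\beta=0$ this holds because $\Psi_a(t,r)\asymp t(t^{1/\alpha}+r)^{-d-\alpha}$ and $\ell\le Ct^{1/\alpha}$. For $\beta>0$ it follows from \eqref{scale}:
\[
\Phi(s,r+\ell)\le\Phi\big(t/4,4(r\vee\ell)\big)\le64\,\Phi(t,r)+64\,\ell^2/T.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}(3)--(4)]
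As in \cite{K}, part (3) follows from $p_D\ge p_{D_i}$ and Theorem \ref{T:KK}(4). Part (4) follows from (2). Indeed, $D_*=D$, and for $t\ge T$ and $r\ge4/5$ we have
\[
\Phi(t,r)\le r\big(1+\log^+(r/T)\big)\le Cr^\beta,\qquad t^{-d/2}\ge e^{-dt/2},\qquad r^{-d-\alpha}\le C.\qedhere
\]
\end{proof}

\end{document}
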